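# A short proof that the connection decay rate exists and is a norm, without FKG

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ott proved that, in a translation-invariant, finite-range percolation model with insertion tolerance, ratio weak mixing and exponential decay, the two-point function $\tau$ has a decay rate in every direction, and that this rate is a norm. We give a short, self-contained proof under the same hypotheses. We show directly that $\tau(x+y)\ge(2+\|x\|)^{-K}\tau(x)\tau(y)$, after which the classical subadditivity argument applies. The key step is to choose a vertex set $S$ maximising $P(0\leftrightarrow x\text{ in }S)/|S|$.

## 1. Introduction

### Setting

Write $\|\cdot\|$ for the Euclidean norm, $\operatorname{dist}$ for the Euclidean distance between sets, and $\Lambda_r=[-r,r]^d\cap\mathbb Z^d$. For $x\in\mathbb R^d$, let $[x]$ be a nearest lattice point, with ties broken by any fixed rule.

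Let $E$ be a translation-invariant set of unordered pairs of points of $\mathbb Z^d$. Assume that the graph $(\mathbb Z^d,E)$ is connected and that every edge has length at most $R$. Let $P$ be a probability measure on $\{0,1\}^E$. We identify a configuration $\omega$ with its set of open edges, and write $\mathcal F_F$ for the $\sigma$-algebra generated by the edges of $F\subset E$.

We write $X\leftrightarrow Y$ if an open path, possibly of length zero, joins the vertex sets $X$ and $Y$. We write $X\overset{F}{\longleftrightarrow}Y$ if some such path uses only edges of $F$. When $X$, $Y$ and $F$ are finite, this is called a *local connection event*.

The hypotheses are those of [7, Theorem 1.1].

* **(H1) Translation invariance.** $P$ is invariant under translations of $\mathbb Z^d$.
* **(H2) Insertion tolerance.** There is $\theta>0$ such that $P(e\text{ is open}\mid\mathcal F_{E\setminus\{e\}})\ge\theta$ for every $e\in E$.
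* **(H3) Ratio weak mixing.** There are $c_{\rm mix}>0$ and $C_{\rm mix}<\infty$ such that, for all $F,F'\subset E$ and all local connection events $A\in\mathcal F_F$ and $B\in\mathcal F_{F'}$ of positive probability,
$$\left|1-\frac{P(A\cap B)}{P(A)P(B)}\right|\le C_{\rm mix}\sum_{e\in F,\ e'\in F'}\exp\big(-c_{\rm mix}\operatorname{dist}(e,e')\big).$$
* **(H4) Exponential decay.** There is $c_{\rm co}>0$ such that $P(0\leftrightarrow\Lambda_n^c)\le e^{-c_{\rm co}n}$ for all large $n$.

For $x\in\mathbb Z^d$, put $\tau(x)=P(0\leftrightarrow x)$. All constants below depend only on $d$, $E$ and $P$.

**Theorem 1** (Ott [7]). *Under (H1)–(H4), the limit*
$$\nu(x)=\lim_{t\to\infty}-\frac1t\log\tau([tx])$$
*exists for every $x\in\mathbb R^d$, and $\nu$ is a norm on $\mathbb R^d$.*

The formulation in [7] is obtained by taking $x$ to be a unit vector and $t$ an integer.

### Previous work

If $P$ satisfies the FKG inequality, then $\tau(x+y)\ge\tau(x)\tau(y)$, and Theorem 1 follows from Fekete's lemma; see [6, Chapter 6] for Bernoulli percolation. Alexander studied ratio weak mixing in [1]. In [2] he bounded the corrections to exponential decay for mixing models, still assuming a special case of FKG.

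To my knowledge, Ott's is the only previous proof of Theorem 1 in this generality. It introduces three auxiliary decay rates:

1. a rate for point-to-point connections inside cones, which is shown to exist, to be independent of the cone, and to be a norm [7, Lemmas 4.1–4.3];
2. a rate for point-to-half-space connections [7, Lemma 4.4];
3. a rate for constrained point-to-half-space connections [7, Lemma 4.5].

These are related to each other and to $\nu$ by convex duality and by three applications of a tree coarse-graining adapted from Campanino, Ioffe and Velenik [4].

### What is new

We show that the inequality used in the FKG proof still holds without FKG, up to a polynomial factor.

**Theorem 2.** *Under (H1)–(H4), there is $K<\infty$ such that*
$$\tau(x+y)\ \ge\ (2+\|x\|)^{-K}\,\tau(x)\,\tau(y)\qquad\text{for all }x,y\in\mathbb Z^d.$$

The resulting proof of Theorem 1 needs no auxiliary rates, cones, coarse-graining or duality. It applies mixing once, to a single pair of point-to-point connections. It also gives the following bound, where the proof in [7] gives a prefactor $e^{o(\|x\|)}$.

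**Corollary 3.** *Under (H1)–(H4), $\tau(x)\le(2+\|x\|)^Ke^{-\nu(x)}$ for all $x\in\mathbb Z^d$.*

Mixing does not apply directly to $\{0\leftrightarrow x\}$ and $\{x\leftrightarrow x+y\}$, because the two paths may come close to each other anywhere. We find a deterministic set $S\ni x$ such that *every* vertex of $S$ is reached from $0$, inside $S$, with probability at least $\tau(x)$ divided by a polynomial. We then run the second path backwards from $x+y$ and stop it when it first comes near $S$. Wherever it stops, a path from $0$ can come to meet it.

The construction of $S$ is modelled on the classical proof that a graph has a subgraph whose minimum degree is at least half the original average degree [5, Proposition 1.2.2]. The other tools are standard and also appear in [7]: restricting to a box, mixing across a small gap that is then bridged by insertion tolerance, and subadditivity with an error term (see also [3]). Everything we use is proved below.

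## 2. Two direct consequences of the hypotheses

For $S\subset\mathbb Z^d$, write "$u\leftrightarrow v$ in $S$" if there is an open path from $u$ to $v$ with all its vertices in $S$. Let $E(S)$ be the set of edges with both endpoints in $S$. For finite $S$ and $u,v\in S$, this event is the local connection event $\{u\overset{E(S)}{\longleftrightarrow}v\}$.

**Bridging a gap.** *There is $\lambda<\infty$ such that, for every increasing event $A$ and all $u,v\in\mathbb Z^d$,*
$$P(A\cap\{u\leftrightarrow v\})\ge e^{-\lambda\|u-v\|}P(A).\tag{1}$$

Indeed, for an edge $e$, the event $A^e=\{\omega:\omega\cup\{e\}\in A\}$ contains $A$ and belongs to $\mathcal F_{E\setminus\{e\}}$. By (H2),
$$P(A\cap\{e\text{ open}\})=P(A^e\cap\{e\text{ open}\})\ge\theta P(A).$$
The event $A\cap\{e\text{ open}\}$ is again increasing, so we can iterate along a path from $u$ to $v$. Since the graph is connected and translation invariant, there is such a path with $O(\|u-v\|)$ edges. This proves (1).

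Taking $A=\{0\leftrightarrow u\}$ in (1), and using $\tau(0)=1$, gives
$$\tau(v)\ge e^{-\lambda\|v\|},\qquad|\log\tau(u)-\log\tau(v)|\le\lambda\|u-v\|.\tag{2}$$

**Mixing across a gap.** *There is $L<\infty$ with the following property. Let $S\ni0$ be finite, and set*
$$\ell=L\log(2|S|),\qquad F=\{e\in E:\operatorname{dist}(e,S)\ge\ell\}.\tag{3}$$
*Then, for all $u\in S$ and $z,v\in\mathbb Z^d$, the events $A=\{0\leftrightarrow u\text{ in }S\}$ and $B=\{z\overset{F}{\longleftrightarrow}v\}$ satisfy*
$$P(A\cap B)\ge\tfrac12P(A)P(B).\tag{4}$$

Indeed, write $c=c_{\rm mix}$ and let $D$ be the degree of the graph. The quantity $M=\sup_{e\in E}\sum_{e'\in E}\exp(-\frac c2\operatorname{dist}(e,e'))$ is finite because $E$ has finite range. For $L\ge2/c$,
$$\sum_{e\in E(S),\ e'\in F}\exp\big(-c\operatorname{dist}(e,e')\big)\le D|S|\,M\,e^{-c\ell/2}\le DM\,2^{-cL/2}.$$
Fix $L\ge 2/c$ so large that $C_{\rm mix}DM\,2^{-cL/2}\le\frac12$. Then (H3) gives (4) with $F$ replaced by any finite subset of $F$; the case $P(A)P(B)=0$ is trivial. Letting the subset increase to $F$ proves (4).

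## 3. Proof of Theorem 2

The key lemma holds for an arbitrary percolation measure.

**Lemma 4.** *Let $\Lambda\subset\mathbb Z^d$ be finite, and suppose that $p=P(0\leftrightarrow x\text{ in }\Lambda)>0$. Then there is a set $S\subset\Lambda$, containing $0$ and $x$, such that*
$$P(0\leftrightarrow u\text{ in }S)\ge\frac p{|\Lambda|}\qquad\text{for every }u\in S.$$

*Proof.* For $T\subset\Lambda$, let $f(T)=P(0\leftrightarrow x\text{ in }T)$, so that $f(\varnothing)=0$. Choose a nonempty $S\subset\Lambda$ maximising $f(S)/|S|$, and call the maximum $m$. Then $f(T)\le m|T|$ for all $T\subset\Lambda$, and $m\ge p/|\Lambda|>0$. In particular $f(S)>0$, so $S$ contains $0$ and $x$.

Let $u\in S$. If $0\leftrightarrow x$ in $S$ but not in $S\setminus\{u\}$, then an open path from $0$ to $x$ in $S$ passes through $u$. Hence
$$P(0\leftrightarrow u\text{ in }S)\ \ge\ f(S)-f(S\setminus\{u\})\ \ge\ m|S|-m(|S|-1)\ =\ m.\qquad\square$$

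*Proof of Theorem 2.* Fix $x,y\in\mathbb Z^d$ and put $z=x+y$.

**Step 1: the path from $0$.** Let $n=\lceil\alpha(1+\|x\|)\rceil$. If the constant $\alpha$ is large enough, then (H4) and (2) give
$$P(0\leftrightarrow\Lambda_n^c)\le\tfrac12e^{-\lambda\|x\|}\le\tfrac12\tau(x).$$
Thus $P(0\leftrightarrow x\text{ in }\Lambda_n)\ge\frac12\tau(x)$. By Lemma 4, there is $S\subset\Lambda_n$, containing $0$ and $x$, such that
$$P(0\leftrightarrow u\text{ in }S)\ge\frac{\tau(x)}{2|\Lambda_n|}\qquad\text{for every }u\in S.\tag{5}$$

**Step 2: the path from $z$.** Define $\ell$ and $F$ by (3), and let
$$U=\{v\in\mathbb Z^d:\operatorname{dist}(v,S)\le\ell+R\}\ \subset\ \Lambda_{n+\ell+R}.$$
On the event $\{z\leftrightarrow x\}$, follow an open path from $z$ to $x$ for as long as it uses edges of $F$, possibly making no step. The vertex where we stop is either $x\in S$ or an endpoint of an edge outside $F$. In both cases it belongs to $U$. By (H1) and a union bound,
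$$\tau(y)=P(z\leftrightarrow x)\le\sum_{v\in U}P\big(z\overset{F}{\longleftrightarrow}v\big).$$
We can therefore fix a deterministic vertex $v\in U$ such that
$$P\big(z\overset{F}{\longleftrightarrow}v\big)\ge\frac{\tau(y)}{|\Lambda_{n+\ell+R}|}.\tag{6}$$

**Step 3: joining the paths.** Choose $u\in S$ with $\|u-v\|\le\ell+R$. The events $A=\{0\leftrightarrow u\text{ in }S\}$ and $B=\{z\overset{F}{\longleftrightarrow}v\}$ are increasing, and together with $\{u\leftrightarrow v\}$ they imply $0\leftrightarrow z$. By (1), and then by (4), (5) and (6),
$$\tau(z)\ \ge\ e^{-\lambda(\ell+R)}P(A\cap B)\ \ge\ \frac{e^{-\lambda(\ell+R)}}{4\,|\Lambda_n|\,|\Lambda_{n+\ell+R}|}\ \tau(x)\,\tau(y).$$
Here $n=O(2+\|x\|)$ and $\ell\le L\log(2|\Lambda_n|)=O(\log(2+\|x\|))$, and neither depends on $y$. So the prefactor is at least $(2+\|x\|)^{-K}$ for some constant $K$. $\square$

## 4. Proofs of Theorem 1 and Corollary 3

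*Proof of Theorem 1.* For $x\in\mathbb R^d$, let $a(x)=-\log\tau([x])\ge0$. By (2), $a$ is bounded on bounded sets. Since $\|[x+y]-[x]-[y]\|\le2\sqrt d$, Theorem 2 and (2) give
$$a(x+y)\le a(x)+a(y)+g(x)\qquad\text{for all }x,y\in\mathbb R^d,\tag{7}$$
where $g(x)=K\log(2+\|[x]\|)+2\lambda\sqrt d$. For each $x$, we have $g(tx)/t\to0$ as $t\to\infty$.

**The limit exists.** Fix $x\in\mathbb R^d$ and $r>0$. Write $t=kr+q$, where $k\ge0$ is an integer and $0\le q<r$. Applying (7) $k$ times, always with first summand $rx$, gives
$$a(tx)\le k\big(a(rx)+g(rx)\big)+a(qx).$$
The last term is bounded as $t\to\infty$, so
$$\limsup_{t\to\infty}\frac{a(tx)}t\le\frac{a(rx)+g(rx)}r<\infty.$$
Taking the lower limit of the right side as $r\to\infty$ shows that $\nu(x)=\lim_{t\to\infty}a(tx)/t$ exists and is finite.

**The limit is a norm.**

* *Homogeneity.* The definition gives $\nu(0)=0$ and $\nu(sx)=s\nu(x)$ for $s>0$.
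* *Triangle inequality.* Apply (7) to $tx$ and $ty$, divide by $t$, and let $t\to\infty$.
* *Symmetry.* By (H1), $\tau(-w)=\tau(w)$ for $w\in\mathbb Z^d$. Since $\|[-tx]+[tx]\|\le\sqrt d$, (2) gives $|a(-tx)-a(tx)|\le\lambda\sqrt d$. Hence $\nu(-x)=\nu(x)$.
* *Positivity.* A lattice point $w$ lies outside $\Lambda_{\|w\|_\infty-1}$. By (H4), $\tau(w)\le e^{-c_{\rm co}(\|w\|_\infty-1)}$ when $\|w\|_\infty$ is large. Hence $\nu(x)\ge c_{\rm co}\|x\|_\infty>0$ for $x\ne0$. $\square$

*Proof of Corollary 3.* Iterating Theorem 2 gives $\tau(kx)\ge\big((2+\|x\|)^{-K}\tau(x)\big)^k$ for every integer $k\ge1$. Taking $k$-th roots and letting $k\to\infty$ gives $e^{-\nu(x)}\ge(2+\|x\|)^{-K}\tau(x)$. $\square$
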